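\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}{Claim}

\begin{document}

\title{An exact result on large stars in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n,s$ be positive integers, and let $f(n,s)$ be the maximum number of edges in a $3$-graph on $n$ vertices in which no $s+1$ edges pairwise intersect in the same single vertex. Duke and Erd\H os asked for this number in 1977, and Chung and Frankl determined it when $n$ is at least cubic in $s$. In this paper, we determine $f(n,s)$ for all sufficiently large $s$ and all $n\ge 3s+10$. There are three extremal constructions, with a transition at about $n=4s$ and, for even $s$, a second one at about $n=4s^2/3$. The formula fails for $n=3s+1$, so its range is best possible up to an additive constant.
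\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a family of $k$-subsets of $V(H)$, called \emph{edges}. We write $e(H)$ for the number of edges and $\nu(H)$ for the largest number of pairwise disjoint edges. A \emph{sunflower} with \emph{kernel} $C$ is a collection of edges any two of which intersect exactly in $C$. If $|C|=1$, we call it a \emph{star}. The \emph{link} of a vertex $z$ in a $3$-graph $H$ is the graph $L_z$ formed by the pairs $uv$ such that $zuv$ is an edge of $H$.

In 1977, Duke and Erd\H os posed the following Tur\'an problem.

\begin{prob}[Duke and Erd\H os \cite{DE}]\label{prob}
Determine the maximum number of edges in a $k$-graph on $n$ vertices that contains no sunflower with $s+1$ edges and a kernel of size $\ell$.
\end{prob}

The case $\ell=0$ is the Erd\H os matching problem, and the case $s=1$ is the Erd\H os--S\'os forbidden intersection problem. For fixed $s$ and $k\ge 2\ell+3$, Frankl and F\"uredi \cite{FF} expressed the answer asymptotically through the Erd\H os--Rado sunflower function. Kupavskii and Noskov \cite{KN} found the exact answer for $\ell=1$, $k\ge5$, even $s$ and $n\ge n_0(k,s)$; see also Hou and Wang \cite{HW} for stars of higher uniformity. When $s$ may grow arbitrarily with $n$, Brada\v c, Buci\'c and Sudakov \cite{BBS} determined the answer up to a factor depending on $k$.

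For $3$-graphs, the case $\ell=2$ is a packing problem of design theory. The case $\ell=0$ was solved for large $n$ and every $s$ by \L uczak and Mieczkowska \cite{LM}, and in full by Frankl \cite{F17}. We consider the remaining case $\ell=1$. Let $f(n,s)$ be the maximum number of edges in a $3$-graph on $n$ vertices with $\nu(L_z)\le s$ for every vertex $z$. Erd\H os and S\'os \cite{Sos} found $f(n,1)$. For general $s$, bounds of order $s^2n$ were obtained by Duke and Erd\H os \cite{DE}, Frankl \cite{F78} and Chung \cite{Ch}.

Put $M:=\lfloor s/2\rfloor$ and $F(a):=a(n-5s+2a)$. We define three $3$-graphs on $n$ vertices.

\begin{itemize}
\item Let $A,B$ be disjoint $s$-sets. The edges of $H_1$ are the triples that meet both $A$ and $B$.
\item Start from the complete bipartite graph $K_{A,B}$, delete a matching of size $M$, and join a new vertex $v$ to the $2M$ ends of this matching. Call the resulting graph $J$. The edges of $H_2$ are the triples containing at least two edges of $J$, and the triples consisting of an edge of $J$ and a vertex outside $V(J)$. If $s$ is odd, we fix $y\in A\setminus N_J(v)$ and add the triples $vyy'$ with $y'\in B\setminus N_J(v)$.
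\item For even $s$, take two disjoint $(s+1)$-sets. The edges of $H_3$ are the triples that have at least two vertices in one of these sets and none in the other.
\end{itemize}

In these $3$-graphs every link has a vertex cover of size $s$, or equals $J$, or equals $2K_{s+1}$. So every link has matching number at most $s$. A direct count gives
\[
e(H_1)=s^2(n-s-1),\quad e(H_2)=e(H_1)+F(M),\quad
e(H_3)=e(H_1)+s(n-3s-3)-4\binom{s+1}{3}.
\]

\begin{thm}[Chung and Frankl \cite{CF}]\label{cf}
Let $s\ge2$ and $n\ge n_0(s)$. Then $f(n,s)=e(H_2)$ if $s$ is odd, and $f(n,s)=e(H_3)$ if $s$ is even.
\end{thm}

Their proof needs $n_0(s)$ of order $s^3$. Zhu, Chen, Gerbner, Gy\H ori and Hama Karim \cite{ZCGGH} applied the same method to triangles in graphs without a friendship graph, again in a cubic range. They also pointed out a case overlooked in \cite{CF} and indicated how to treat it.

We determine $f(n,s)$ in a linear range.

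\begin{thm}\label{main}
There is an integer $s_0$ such that for all $s\ge s_0$ and $n\ge 3s+10$,
\[
f(n,s)=s^2(n-s-1)+
\begin{cases}
\max\big\{0,\ \frac{s-1}{2}(n-4s-1)\big\}, & s\text{ odd},\\[4pt]
\max\big\{0,\ \frac s2(n-4s),\ s(n-3s-3)-4\binom{s+1}{3}\big\}, & s\text{ even}.
\end{cases}
\]
\end{thm}

Thus, for large odd $s$, the formula of Chung and Frankl holds for all $n\ge4s+1$. For large even $s$ it holds for all $n\ge(4s^2+6s+14)/3$. Neither bound can be lowered. Together with Theorem \ref{cf}, our result determines $f(n,s)$ for all $s\ge2$ and $n\ge Cs$, where $C$ is an absolute constant. Our proof does not use Theorem \ref{cf}.

\medskip
\noindent\textbf{Remark:}
The bound $3s+10$ cannot be replaced by $3s+1$. Let $c$ divide $s$ and let $n=3s+2-c$. Split the vertex set into $c$-sets $A_1,\dots,A_{s/c}$ and a set $B$ of size $n-s$. Take all triples that lie in some $A_i\cup B$ but not in $B$. Each link either has its edges on at most $2s+1$ vertices or is covered by $\bigcup A_i$. The number of edges is $s^2(n-s-1)+s^2+s(c-1)(c-2)/6$, which exceeds the value in Theorem \ref{main}. We do not determine $f(n,s)$ for $n<3s+10$.

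\medskip
For a graph $G$ and a vertex set $S$, we write $G[S]$ for the subgraph induced by $S$, and $G-S$ for the graph obtained by deleting $S$. For a function $\delta$ on vertices, $\delta(S):=\sum_{u\in S}\delta(u)$. We put $x^+:=\max\{x,0\}$ and $x^-:=\max\{-x,0\}$. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $s\to\infty$, uniformly in $n$ and $H$.

Here is an outline of the paper. In Section 2, we pass from the matching condition to the dual covers of the links, use them to define an auxiliary graph, and bound $e(H)$ in terms of this graph. In Section 3, we prove the upper bound when $H$ is close to one of the three constructions. In Section 4, we treat the case that $H$ is close to none of them. Section 5 combines these results.

\section{Covers and weights}

In the rest of the paper, $H$ is a $3$-graph on an $n$-set $V$ with $\nu(L_z)\le s$ for all $z$, and
\[
\xi:=e(H)-s^2(n-s-1).
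\]
The idea of distributing the edges of $H$ among its vertices and estimating each share by the Tutte--Berge formula is due to Chung and Frankl \cite{CF}. Their weights are defined by codegrees. Ours are defined by the covers themselves.

By the Tutte--Berge formula \cite{Be}, for each $z$ we can fix a set $S_z$ and some sets of odd size at least $3$, called the \emph{blocks} of $z$, with the following properties. These sets are pairwise disjoint subsets of $V\setminus\{z\}$, every edge of $L_z$ meets $S_z$ or lies in a block, and
\[
|S_z|+\sum_K j(K)\le s,\qquad\text{where } j(K):=(|K|-1)/2 .
\]
A block $K$ is \emph{large} if $|K|\ge s+1$. Let $\kappa(z)$ be the number of large blocks of $z$. Then $\kappa(z)\le2$. If $\kappa(z)=2$, then $s$ is even, $S_z=\emptyset$, and both blocks have size $s+1$.

Let $G$ be the graph on $V$ in which $uv$ is an edge if $u\in S_v$ and $v\in S_u$. We write $N(u)$ and $d(u)$ for the neighbourhood and degree of $u$ in $G$, and $t(u)$ for the number of triangles of $G$ containing $u$. Let $t$ be the number of triangles of $G$, and put
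\[
\delta(u):=s-d(u)\ge0,\qquad \mu:=e(G)-s^2,\qquad \Lambda:=\frac12\sum_u d(u)\delta(u).
\]
For a set $K$ of odd size let $\eta(K):=e(G[K])-j(K)s$. Since $G$ has maximum degree at most $s$, we have $\eta(K)\le M$.

Let $S'_z:=S_z\setminus N(z)$ and $L'_z:=L_z-N(z)$. Every edge of $L'_z$ meets $S'_z$ or lies in a block, and $|S'_z|+\sum_Kj(K)\le\delta(z)$. In particular $\nu(L'_z)\le\delta(z)$. We say that $z$ \emph{lists} $u$ if $u$ lies in $S'_z$ or in a block of $z$. So $z$ lists at most $3\delta(z)$ vertices.

An edge of $H$ is \emph{stray} if it contains no edge of $G$. Let $q(z)$ be the number of edges of $L'_z$ that belong to $G$, and let $r(z)$ be the number of those that do not. Thus $r(z)$ counts the stray edges at $z$, and $r(z)=0$ if $\delta(z)=0$. Put $\rho(z):=q(z)-s\delta(z)$.

Exactly $\sum_z(q(z)+r(z)/3)$ edges of $H$ contain at most one edge of $G$. The number of triples containing at least two edges of $G$ is $\sum_u\binom{d(u)}2-2t=(s-1)e(G)-\Lambda-2t$. Since $\sum_z s\delta(z)=s^2n-2se(G)$, we obtain
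\begin{equation}\label{count}
\xi\le\sum_{z}\Big(\rho(z)+\frac{r(z)}3\Big)-(s+1)\mu-2t-\Lambda .
\end{equation}

Let $K$ be a large block of $z$. For $u\in K$, let $q_K(u)$ and $r_K(u)$ be the numbers of edges of $L_z[K]$ at $u$ that belong and do not belong to $G$, respectively. Define
\[
w_K(u):=\begin{cases}2q_K(u)+r_K(u), & z\notin S_u,\\ r_K(u), & z\in S_u,\end{cases}
\qquad\qquad
\sigma_K:=\frac14\sum_{u\in K}w_K(u)-j(K)s .
\]
Let $\sigma(z)$ be the sum of $\sigma_K$ over the large blocks of $z$, and let $\gamma(z):=(2\sigma(z)+\rho(z))/3$.

\begin{lm}\label{key}
We always have $w_K(u)\le 2s$, and hence $\sigma(z)\le\kappa(z)s/2$. Moreover,
\begin{equation}\label{master}
\xi\le\sum_z\gamma(z)-(s+1)\mu-2t-\Lambda .
\end{equation}
If $Y\subseteq V$ contains all stray edges, then
\begin{equation}\label{local}
\sum_{z\in Y}\Big(\rho(z)+\frac{r(z)}3\Big)\le\sum_{z\in Y}\frac{\kappa(z)s+\rho(z)}3 .
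\end{equation}
\end{lm}

\begin{proof}
For distinct $z,u$ that are not adjacent in $G$, let $q_z(u)$ and $r_z(u)$ be the numbers of edges of $L'_z$ at $u$ that belong and do not belong to $G$. Then $r_z(u)=r_u(z)$. Suppose that $z\notin S_u$. Each neighbour of $z$ in $L'_u$ lies in $S'_u$ or in the block of $u$ containing $z$. Therefore
\begin{equation}\label{pair}
r_z(u)+q_u(z)\le2\delta(u),\qquad\text{and so}\qquad 2q_z(u)+r_z(u)\le 2s-q_u(z),
\end{equation}
where we used $q_z(u)\le d(u)$. This gives $w_K(u)\le2s$ when $z\notin S_u$. When $z\in S_u$, we have $w_K(u)\le|K|-1\le2s$.

Give weight $2$ to the edges of $L'_z$ in $G$ and weight $1$ to its other edges. If $u\in S'_z$, then $z\notin S_u$, so the edges at $u$ have total weight at most $2s-q_u(z)$. The edges in a block $K$ with $|K|\le s$ have total weight at most $2j(K)|K|\le2j(K)s$. By the definition of $\sigma$,
\[
2q(z)+r(z)\le 2s\delta(z)+2\sigma(z)-\sum_{u\in S'_z}q_u(z)+\sum_{K\text{ large}}\ \sum_{u\in K:\,z\in S_u}q_K(u).
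\]
In a term of the last sum we have $z\in S'_u$ and $q_K(u)\le q_z(u)$. So this term is offset by the term $-q_z(u)$ in the inequality for $u$. Summing over $z$ gives $\sum_z(2\rho(z)+r(z))\le2\sum_z\sigma(z)$, and (\ref{master}) follows from (\ref{count}).

For (\ref{local}), we sum over $z\in Y$ only. For $u\in K\setminus Y$ we use the full weight $2q_K(u)+r_K(u)=2q_K(u)\le2s$ in place of $w_K(u)$. Then only vertices $u\in Y$ occur in the last sum, and their terms are offset as before. Hence $\sum_{z\in Y}(2\rho(z)+r(z))\le\sum_{z\in Y}\kappa(z)s$.
\end{proof}

\begin{lm}\label{rho}
The following hold for every vertex $z$.
\begin{enumerate}
\item[(i)] $\rho(z)\le\sum\eta(K)$, where the sum is over the large blocks of $z$.
\item[(ii)] $\rho(z)\le\mu+\delta(N(z))+t(z)$.
\item[(iii)] Let $A,B\subseteq V\setminus\{z\}$ be disjoint sets of size at most $s'$, each containing at least $a$ vertices of $N(z)$. If $G-\{z\}$ has $m$ edges that do not join $A$ to $B$, then $\rho(z)\le(s'-s-a)\delta(z)+m$.
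\item[(iv)] If $\kappa(z)\le1$, then $\gamma(z)\le M$. If $\delta(z)<s/2$, then $\sigma(z)=0$ and $\rho(z),\gamma(z)\le0$.
\end{enumerate}
\end{lm}

\begin{proof}
Each vertex of $S'_z$ meets at most $s$ edges of $G$, and a block $K$ that is not large spans at most $j(K)s$ edges. This gives (i). Exactly $sd(z)-\delta(N(z))-t(z)$ edges of $G$ meet $N(z)$, which gives (ii). In (iii), the edges of $L'_z$ between $A$ and $B$ form a bipartite graph with maximum degree at most $s'-a$ and matching number at most $\delta(z)$. By K\H onig's theorem there are at most $(s'-a)\delta(z)$ of them.

If $\kappa(z)=0$, as is the case when $\delta(z)<s/2$, then (iv) follows from (i). Suppose that $z$ has exactly one large block $K$. Then $\sigma(z)\le M+1/2$, so we are done if $\rho(z)\le M-1$. Otherwise $\rho(z)=\eta(K)=M$, and all but at most one of the vertices of $K$ have degree $s$ in $G$. Then every edge of $L_z[K]$ belongs to $G$, and $\sigma(z)\le\eta(K)=M$.
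\end{proof}

Part (ii) will be used together with $\sum_z\delta(N(z))=2\Lambda$ and $\sum_zt(z)=3t$.

We need sharper bounds on $\sigma$ when $G$ is nearly bipartite. Let $A,B$ be disjoint sets, $W:=A\cup B$ and $i:=e(G[A])+e(G[B])$. For a vertex $y$ let $U(y):=|\{u\in W:y\in S'_u\}|$. For $z\notin W$, let $U_z(y)$ be the number of these $u$ for which $zuy$ is a stray edge. Let $p(z)$ be the number of vertices of $W$ that list $z$, and put
\[
p'(z):=p(z)^2+\sum_{y\in W:\ y\text{ lists }z}U(y).
\]
The definitions give
\begin{equation}\label{sums}
\sum_yU(y)\le\delta(W),\qquad \sum_zp(z)\le3\delta(W),\qquad \sum_z\big(p'(z)-p(z)^2\big)\le3\delta(W)\max_{u\in W}\delta(u).
\end{equation}

\begin{lm}\label{block}
Let $K$ be a large block of a vertex $z\notin W$. Write $j=j(K)$, $\ell=|K\setminus W|$, $p=p(z)$ and $p'=p'(z)$. Then the following hold.
\begin{enumerate}
\item[(i)] $\max\{\sigma_K,\eta(K)\}\le\frac s2-\frac12\sum_{v\in K\setminus W}\big(s-|N(v)\cap K|\big)+\frac14\ell(p+\ell-1)$.
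\item[(ii)] If $\ell<j<s$, then $\max\{\sigma_K,\eta(K)\}\le i+\ell^2+p'/2$.
\item[(iii)] $\sigma_K\le\eta(K)+\frac12\big(p'+\ell(p+\ell)+\sum_{v\in K\setminus W}U_z(v)\big)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $zuy$ be a stray edge. Then $u$ lists $z$ or $y\in S'_u$. In the second case $u\notin S_y$, so $y$ lists $z$. Hence at most $p'$ stray edges at $z$ have their other two vertices in $W$. Likewise, for each $v\notin W$ there are at most $p+U_z(v)$ stray edges $zuv$ with $u\in W$. This proves (iii).

The bound on $\eta(K)$ in (i) follows by summing degrees in $G[K]$. For $\sigma_K$, consider each stray edge $zuv$ such that $v\in K\setminus W$, $u\in K\cap W$ and $u$ does not list $z$. Move its contribution to $w_K(v)$ over to $w_K(u)$. Such a vertex $u$ lies in at most $\delta(u)$ stray edges with $z$, so its new weight is at most $2d(u)+2\delta(u)=2s$. The other vertices of $K\cap W$ still have weight at most $2s$. A vertex $v\in K\setminus W$ is left with at most $2|N(v)\cap K|+p+\ell-1$. Summing proves (i).

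For every $v\in K$ we have $w_K(v)+2q_K(v)+r_K(v)\le4s$, since the left side equals $2w_K(v)$ or $2(q_K(v)+r_K(v))$. So both $js+\sigma_K$ and $js+\eta(K)$ are at most $e(G[K\cap W])+p'/2+s\ell$. Now $e(G[K\cap W])\le\lfloor(2j+1-\ell)^2/4\rfloor+i$, and for $\ell<j<s$,
\[
\frac{(2j+1-\ell)^2}4+s\ell-js=(s-j)(\ell-j)+j+\frac{(\ell-1)^2}4\le\frac{(\ell+1)^2}4 .
\]
As $\lfloor(\ell+1)^2/4\rfloor\le\ell^2$, this proves (ii).
\end{proof}

\section{The close cases}

We measure closeness to the constructions through the graph $G$. The first lemma corresponds to $H_3$.

\begin{lm}\label{close3}
Let $s$ be sufficiently large. If $\gamma(z)>M$ for some $z$, then $s$ is even and $e(H)\le\max\{e(H_1),e(H_3)\}$.
\end{lm}

\begin{proof}
By Lemmas \ref{key} and \ref{rho}(iv), such a vertex has $\kappa(z)=2$ and $\rho(z)>-s/2$. In particular $s$ is even. Among the vertices with two large blocks choose $z_0$ with $\rho(z_0)$ maximum, and write $\rho(z_0)=s-k$. Then $0\le k<3s/2$, and $\gamma(z)\le s-k/3$ for all $z$.

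By Lemma \ref{rho}(i), at most $k$ pairs inside the two blocks of $z_0$ are missing from $G$. Hence $\mu\ge s-k$ and $t\ge2\binom{s+1}3-ks$. Also, all but at most $4k/s$ vertices $u$ of these blocks have $\delta(u)<s/2$, and thus $\gamma(u)\le0$. By (\ref{master}),
\begin{align*}
\xi&\le\Big(n-2s-2+\frac{4k}s\Big)\Big(s-\frac k3\Big)-(s+1)(s-k)-4\binom{s+1}3+2ks\\
&\le s(n-3s-3)-4\binom{s+1}3-k\Big(\frac{n-2s-2}3-3s-5\Big).
\end{align*}
For $n\ge12s$ this gives $e(H)\le e(H_3)$. For $n<12s$ it gives $\xi\le O(s^2)-4\binom{s+1}3<0$.
\end{proof}

Let $A,B$ be disjoint $s$-sets and $W\supseteq A\cup B$. As before let $i=e(G[A])+e(G[B])$. Let $m$ be the number of edges of $G$ not contained in $W$, and let $\omega$ be the number of edges of $K_{A,B}$ missing from $G$. Consider the condition
\begin{equation}\label{closedef}
\delta(W)+i+m\le\varepsilon s .
\end{equation}
We call $H$ \emph{$\varepsilon$-close to $H_1$} if (\ref{closedef}) holds for some $A,B$ and $W=A\cup B$. We call $H$ \emph{$\varepsilon$-close to $H_2$} if it holds for some $A,B$ and $W=A\cup B\cup\{v\}$, where $v\notin A\cup B$ has at least $(1/2-\varepsilon)s$ neighbours in each of $A$ and $B$. In the next two lemmas, $\varepsilon$ is a sufficiently small absolute constant, $s$ is sufficiently large, and $n\ge3s$.

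\begin{lm}\label{close1}
If $H$ is $\varepsilon$-close to $H_1$, then $\xi\le\max\{0,F(M)\}$.
\end{lm}

\begin{proof}
Let $m_0$ be the number of edges of $G$ disjoint from $W$, and put $D:=\omega+m_0$. We have $\delta(W)=2\omega-2i-(m-m_0)\ge0$. So $D=O(\varepsilon s)$, and $i$, $m$ and $\delta(W)$ are all $O(D)$. Furthermore,
\begin{equation}\label{c1}
\mu=i+m-\omega,\qquad t\ge si-O(\varepsilon sD),\qquad \Lambda\ge s(\omega-i+m_0)-O(\varepsilon sD).
\end{equation}

Choose $v\notin W$ with $g:=|N(v)\cap W|$ maximum. Then $g\le m-m_0$. Degrees in $G$ are at most $s$, so $v$ has at most $\omega$ neighbours in each of $A$ and $B$. It therefore has at least $a:=(g-\omega)^+$ neighbours in each. Lemma \ref{rho}(iii) gives
\begin{equation}\label{c2}
\rho(v)\le-sa+O(\varepsilon sD).
\end{equation}

Let $z\notin W$ satisfy $\rho(z)\ge-s^2/3$. We claim that
\begin{equation}\label{c3}
\sigma(z)\le i+g/2+p'(z).
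\end{equation}
An $(s+1)$-set spans at most $s^2/4+O(s)$ edges of $G$, so $\kappa(z)\le1$ by Lemma \ref{rho}(i). We may assume that $z$ has a large block $K$. Vertices outside $W$ have degree at most $\varepsilon s$, so Lemma \ref{rho}(i) also gives $\ell:=|K\setminus W|\le s$. For $\ell=0$, (\ref{c3}) follows from Lemma \ref{block}(ii), and for $\ell=1$ it follows from Lemma \ref{block}(i). For $2\le\ell\le s$, Lemma \ref{block}(i) gives $\sigma(z)\le s/2-\ell(1-\varepsilon)s/2+\ell(\varepsilon s+\ell)/4<0$. This proves the claim.

We bound $\gamma(v)$ by (\ref{c2}) and (\ref{c3}). For the other $z\notin W$ we bound $\gamma(z)$ by Lemma \ref{rho}(ii) and (\ref{c3}). The resulting bounds also hold when $\rho(z)<-s^2/3$, because then $\gamma(z)<-s^2/10$. By (\ref{sums}), $\sum_zp'(z)=O(D^2)$. Also $\sum_{z\notin W}(\delta(N(z))+t(z))\le2sm_0+O(D^2)$, and $\gamma\le0$ on $W$. Writing $\lambda=n/s$, we get from (\ref{master}) and (\ref{c1}) that
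\[
3\xi/s\le P(\lambda)+O(\varepsilon D),\qquad P(\lambda):=(\lambda-2)(3i+g+m-\omega)-m_0-a-3m-6i .
\]
In particular $\xi\le O(\varepsilon sn)$. We may assume that $\xi>F(M)\ge M(n-4s-1)$, and then $3\le\lambda\le4+O(\varepsilon)$. Using $g\le m-m_0$ and $g-a\le\omega$, we have
\[
P(3)\le-D,\qquad P(4)=2g-m-m_0-a-2\omega\le-D .
\]
Since $P$ is affine with slope $O(D)$, we conclude that $3\xi/s\le-D+O(\varepsilon D)\le0$.
\end{proof}

\begin{lm}\label{close2}
If $H$ is $\varepsilon$-close to $H_2$, then $\xi\le\max\{0,F(M)\}$.
\end{lm}

\begin{proof}
Put $\mu_0:=\eta(W)$, so that $\mu=\mu_0+m$. Summing degrees gives $(1-\varepsilon)s/2\le\mu_0\le M$ and $\delta(W)\le s-2\mu_0$.

Let $Y$ be the set of vertices $z\notin W$ for which $W$ is not a block. If $z\notin W\cup Y$, then $S_z=\emptyset$ and all edges of $L_z$ lie in $W$, so $\rho(z)\le\mu_0$. Now let $K$ be a large block of a vertex $z\in Y$. If $K\not\subseteq W$, then $K$ has a vertex of degree at most $\varepsilon s$, so $\eta(K)\le\varepsilon s$. If $K\subseteq W$, then $s/2\le j:=j(K)<s$ and $e(G[K])\le j^2+s+i$, so $\eta(K)\le i+1$. If $\kappa(z)=2$, then $\rho(z)<-s^2/3$ as in the previous proof. In all cases,
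\[
\frac{\kappa(z)s+\rho(z)}3\le\mu_0-\frac s7\qquad\text{for }z\in Y .
\]

We next count the stray edges that meet $W$. If such an edge has exactly one vertex $u$ in $W$, then its other two vertices lie in $Y$. As $\nu(L'_u)\le\delta(u)$, there are at most $2\delta(W)|Y|\le s|Y|/7$ edges of this kind. Any other such edge contains two vertices $u,u'\in W$ with $\delta(u),\delta(u')\ge1$ and $u'\notin S_u$. By (\ref{pair}) there are at most $E:=2\delta(W)(\delta(W)-1)$ of these.

All remaining stray edges lie in $Y$. Delete the stray edges that meet $W$, keep the same covers, and apply (\ref{count}) and (\ref{local}). Adding the deleted edges back and using $\rho\le0$ on $W$, we obtain
\begin{equation}\label{c4}
\xi\le(n-3s-2)\mu_0-sm-2t-\Lambda+\rho(v)+E .
\end{equation}

By symmetry, assume that $v$ has $a$ neighbours in $A$ and $a+c$ neighbours in $B$, with $c\ge0$. Write $\omega=a+y$. The degrees in $B$ are at most $s$, so $c\le y$. Also $\mu_0=a+c+i-y$. Hence $D:=y+i+m$ is $O(\varepsilon s)$. We estimate the terms of (\ref{c4}) with errors $O(\varepsilon sD)$.

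The vertex $v$ lies in at least $a(a+c)-\omega$ triangles. An edge inside $A$ or $B$ lies in at least $s-O(\varepsilon s)$ triangles whose third vertex is on the opposite side. So
\[
2t\ge2a(a-1)+sc+2si-O(\varepsilon sD).
\]
Let $m_1$ and $m_2$ be the numbers of edges of $G$ that leave $W$ from $v$ and from $A\cup B$, respectively. Then $d(v)=2a+c+m_1$ and $\delta(A\cup B)=2y-2i-c-m_2$. The contribution of $v$ to $\Lambda$ is at least $a(s-2a)-s(c+m_1)/2$. Up to the error term, $A\cup B$ contributes $s\delta(A\cup B)/2$ and $V\setminus W$ contributes at least $s(m_1+m_2)/2$. So
\[
\Lambda\ge a(s-2a)+s(y-i-c)-O(\varepsilon sD).
\]
Finally, Lemma \ref{rho}(iii) gives
\[
\rho(v)\le-a\delta(v)+i+m\le-a(s-2a)+s(c+m)/2+O(\varepsilon sD).
\]
Substituting into (\ref{c4}), we have
\[
\xi\le(n-3s-2)\mu_0+2a(a-s+1)-s\Big(\frac m2+i+y-\frac c2\Big)+O(\varepsilon sD)+E .
\]
Both $a$ and $\mu_0$ equal $s/2+O(\varepsilon s)$, and $|a-\mu_0|\le D$. So replacing $2a(a-s+1)$ by $2\mu_0(\mu_0-s+1)$ changes the right side by $O(\varepsilon sD)$. Since $c\le y$,
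\[
\xi\le F(\mu_0)-sD/2+O(\varepsilon sD)+E\le F(\mu_0)+E .
\]
If $n\le3.5s$, this is negative. Otherwise put $k:=M-\mu_0$. Then $F(M)-F(\mu_0)=k(n-5s+2M+2\mu_0)\ge ks/3$. Since $\delta(W)\le\min\{2k+1,\varepsilon s\}$, we have $E\le4\varepsilon sk$. Hence $\xi\le F(M)$.
\end{proof}

\section{The non-close case}

\begin{lm}\label{nonclose}
For every $\varepsilon>0$, the following holds for all sufficiently large $s$ and all $n\ge3s+10$. If $\gamma(z)\le M$ for all $z$ and $H$ is $\varepsilon$-close to neither $H_1$ nor $H_2$, then $\xi\le\max\{0,F(M)\}$.
\end{lm}

\begin{proof}
Suppose that $\xi>\max\{0,F(M)\}$. We show that $H$ is $o(1)$-close to $H_1$ or $H_2$. Put $n':=\min\{n,4s\}$ and $\lambda:=n'/s\in[3,4]$. Then $\xi\ge(n-n')M-M$. So by (\ref{master}), every set $V'$ of $n'$ vertices satisfies
\begin{equation}\label{star}
(s+1)\mu+2t+\Lambda\le M+\sum_{z\in V'}\gamma(z).
\end{equation}

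\begin{cla}\label{rough}
We have $t,\Lambda=O(s^2)$, and $G$ differs in $O(s)$ edges from a complete bipartite graph $K_{A_0,B_0}$ with $|A_0|,|B_0|=s+O(1)$.
\end{cla}

Since $\gamma\le M$, inequality (\ref{star}) gives $\mu\le2s$. Using $\sigma\le s$ and Lemma \ref{rho}(ii) instead, it gives
\[
3t+\Lambda\le3M+2sn'+(n'-3s-3)\mu .
\]
Hence $t,\Lambda=O(s^2)$. Because $n'\ge3s+10$, we also get $\mu\ge-6s^2/7-O(s)$.

Let $Q:=\{u:d(u)\ge s/2\}$. As $\Lambda=O(s^2)$, we have $\delta(Q)=O(s)$ and $d(V\setminus Q)=O(s)$. Together with $e(G)\ge s^2/7-O(s)$, this yields $|Q|\ge s/4$. By averaging, some $u\in Q$ satisfies $\delta(u)=O(1)$ and $\delta(N(u))+t(u)=O(s)$. Put $B_0:=N(u)$ and $A_0:=Q\setminus B_0$.

There are $sd(u)-\delta(B_0)-2t(u)=s^2-O(s)$ edges with exactly one end in $B_0$, while $e(G)\le s^2+2s$. So $e(G)=s^2+O(s)$, and all but $O(s)$ edges join $A_0$ to $B_0$. Thus $s|A_0|=d(A_0)+\delta(A_0)=s^2+O(s)$. This proves Claim \ref{rough}.

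\medskip
Obtain $A$ and $B$ from $A_0$ and $B_0$ by deleting every vertex that lies in more than $s^{0.9}$ of the pairs on which $G$ and $K_{A_0,B_0}$ differ. We use the notation of Lemma \ref{block} for $W=A\cup B$, and put
\[
h:=\delta(W)/2,\qquad X:=\{v\notin W:d(v)\ge s^{0.9}\}.
\]
Then $|W|=2s+O(s^{0.1})$ and $|X|=O(s^{0.1})$. Each of $|\mu|$, $i$, $h$ and $d(V\setminus(W\cup X))$ is $O(s)$, and $\delta(u)=O(s^{0.9})$ for $u\in W$.

For $v\in X$, let $a_v\le c_v$ be the numbers of neighbours of $v$ in the two sets $A$ and $B$, and let $g_v:=d(v)-a_v-c_v$. Counting the triangles through the edges inside $A$ or $B$ and through the vertices of $X$, we get
\begin{equation}\label{tlow}
t\ge si+\sum_{v\in X}a_vc_v-o(s^2).
\end{equation}
At least $\sum_{v\in X}g_v-|X|^2$ edges join $X$ to $V\setminus(W\cup X)$. Hence
\begin{equation}\label{Llow}
\Lambda\ge sh+\frac12\sum_{v\in X}\big(d(v)\delta(v)+sg_v\big)-o(s^2).
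\end{equation}
By Lemma \ref{rho}(iii) and (iv),
\begin{equation}\label{glow}
\sum_{u\in W\cup X}\gamma(u)\le-\frac13\sum_{v\in X}a_v\delta(v)+o(s^2).
\end{equation}

Let $\beta$ be the maximum of $0$ and the numbers $\eta(K)$ over all $K\subseteq W\cup X$ with $|K|=2s+1$. Put $\beta':=\max\{\beta,i\}$. The graph $G[W\cup X]$ can be made bipartite by deleting at most $i+\sum_{v\in X}a_v+|X|^2$ edges. A bipartite graph on $2s+1$ vertices with maximum degree at most $s$ has at most $s^2$ edges. Therefore
\begin{equation}\label{beta}
\beta\le s/2,\qquad \beta\le\mu^+,\qquad \beta\le i+\sum_{v\in X}a_v+o(s).
\end{equation}

Fix a set $V'\supseteq W\cup X$ of size $n'$ and put $Z:=V'\setminus(W\cup X)$, so $|Z|=(\lambda-2)s+o(s)$. Let $Z'$ be the set of $z\in Z$ such that
\[
p(z)\le s^{0.1},\qquad p'(z)\le2s^{0.95},\qquad \rho(z)\ge-s^{1.1}.
\]
By (\ref{sums}), only $o(s)$ vertices violate one of the first two conditions. A vertex violating the third has $\gamma(z)\le-s^{1.1}/4$.

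Let $z\in Z'$. By Claim \ref{rough} and Lemma \ref{rho}(i), $z$ has at most one large block $K$. If $K$ exists, then $\delta(K)\le s-2\eta(K)=O(s^{1.1})$, so $|K\setminus W|=O(s^{0.1})$. Let $Z''$ be the set of $z\in Z'$ that have a block $K\subseteq W\cup X$ of size $2s+1$. For $z\in Z''$ we have $\rho(z)\le\beta$. For $z\in Z'\setminus Z''$, Lemmas \ref{rho}(i) and \ref{block}(i),(ii) give $\sigma(z),\rho(z)\le i+o(s)$. Put
\[
\Phi:=\sum_{z\in Z''}(\sigma(z)-\beta)^+ .
\]
We obtain two bounds, the second by Lemma \ref{rho}(ii):
\begin{align}
\sum_{z\in Z}\gamma(z)&\le2s\beta'+\frac23\Phi+o(s^2),\label{Za}\\
\sum_{z\in Z}\gamma(z)&\le\frac13\sum_{z\in Z}\big(2\beta'+\mu+\delta(N(z))+t(z)\big)+\frac23\Phi+o(s^2).\label{Zb}
\end{align}

For $v\in X$ we have $s=a_v+c_v+g_v+\delta(v)$, and hence
\begin{align*}
&2a_vc_v+\frac{d(v)\delta(v)+sg_v}2+\frac{a_v\delta(v)}3-sa_v\\
&\qquad=a_v(c_v-a_v)+\Big(\frac{c_v-a_v+g_v}2+\frac{a_v}3\Big)\delta(v)+g_v\Big(\frac s2-a_v\Big)
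\ \ge\ a_v(c_v-a_v)+\frac{d(v)\delta(v)}6 .
\end{align*}
So (\ref{star})--(\ref{glow}) and (\ref{Za}) give
\begin{equation}\label{dia}
s\Big(\mu+2i+h+\sum_{v\in X}a_v\Big)+\sum_{v\in X}\Big(a_v(c_v-a_v)+\frac{d(v)\delta(v)}6\Big)\le2s\beta'+\frac23\Phi+o(s^2).
\end{equation}

\begin{cla}\label{phi}
$\Phi=o(s^2)$.
\end{cla}

Let $\theta:=(1-\mu^-/h)^+$, with $\theta:=0$ if $h=0$. Let $z\in Z''$ have block $K$. Then $\eta(K)\le\beta-\mu^-$. By (\ref{sums}), $x:=\frac12\sum_{v\in K\setminus W}U_z(v)$ is at most $h$, so $x-\mu^-\le\theta x$. Lemma \ref{block}(iii) now gives $\sigma(z)\le\beta+\theta x+o(s)$. Lemma \ref{block}(i) gives $\sigma(z)\le d(v)/2+o(s)$ for every $v\in K\setminus W$. Together these imply
\begin{equation}\label{sig}
(\sigma(z)-\beta)^+\le\frac12\sum_{v\in K\setminus W}\min\{\theta U_z(v),d(v)\}+o(s).
\end{equation}

Fix $v\in X$. A vertex $u$ counted by $U_z(v)$ is not in $S_v$. So either $z\in S'_v$, or $z$ and $u$ lie in the same block of $v$. At most $2\delta(v)+O(\sqrt s)$ vertices $z$ lie in $S'_v$ or in blocks of $v$ of size greater than $\sqrt s$. Every other $z$ has $U_z(v)\le\sqrt s$. Hence
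\begin{equation}\label{onev}
\frac12\sum_{z\in Z''}\min\{\theta U_z(v),d(v)\}\le\delta(v)\min\{\theta U(v),d(v)\}+O(s^{1.5}).
\end{equation}

If $\theta=0$, the claim follows from (\ref{sig}). Otherwise $\theta h=h-\mu^-$. Since $\frac23\delta(v)=\frac s2+\frac16(s-4d(v))$, inequalities (\ref{sig}), (\ref{onev}) and (\ref{sums}) yield
\[
\frac23\Phi\le s(h-\mu^-)+\frac16\sum_{v\in X}d(v)\big(s-4d(v)\big)^++o(s^2).
\]
By (\ref{beta}), $\mu^++2i+\sum_{v\in X}a_v\ge2\beta'-o(s)$. Substituting both estimates into (\ref{dia}), we get
\[
\sum_{v\in X}d(v)\min\{3d(v),\delta(v)\}=o(s^2).
\]
Let $X_1:=\{v\in X:d(v)\ge s/4\}$. Then $\delta(X_1)=o(s)$, and all degrees in $X\setminus X_1$ are $o(s)$. If the block of $z\in Z''$ meets $X\setminus X_1$, then $\sigma(z)\le o(s)$ by Lemma \ref{block}(i). By (\ref{sig}) and (\ref{onev}), the other vertices of $Z''$ contribute at most $s\delta(X_1)+o(s^2)$ to $\Phi$. This proves Claim \ref{phi}.

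\begin{cla}\label{small}
We have $i=o(s)$, $\Lambda=o(s^2)$ and $\sum_{v\in X}a_v(c_v-a_v)=o(s^2)$.
\end{cla}

First suppose that $\beta>i$. Let $m'$ be the number of edges of $G$ not contained in $W\cup X$. Since $\beta>0$, we have $\mu\ge\beta+m'$. By (\ref{dia}), (\ref{beta}) and Claim \ref{phi},
\[
s(m'+i+h)+\sum_{v\in X}\Big(a_v(c_v-a_v)+\frac{d(v)\delta(v)}6\Big)=o(s^2).
\]
The claim follows, because $\Lambda\le sh+sm'+\frac12\sum_{v\in X}d(v)\delta(v)$.

Now suppose that $\beta\le i$, so that $\beta'=i$. Note that $\sum_{z\in Z}t(z)\le\sum_{z\in Z}d(z)^2=o(s^2)$. So (\ref{star}), (\ref{glow}) and (\ref{Zb}) give
\[
\frac{5-\lambda}3s\mu+2t+\frac\Lambda3\le\frac{2(\lambda-2)}3si+o(s^2).
\]
If we use Lemma \ref{rho}(ii) on $W\cup X$ in place of (\ref{glow}), we get instead
\[
-\frac{\lambda-3}3s\mu+t+\frac\Lambda3\le\frac{2(\lambda-2)}3si+o(s^2).
\]
Adding these two inequalities with weights $(\lambda-3)/2$ and $(5-\lambda)/2$ eliminates $\mu$. Since $si\le t+o(s^2)$ by (\ref{tlow}), the result is
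\[
\frac{5-\lambda}6\,t+\frac\Lambda3\le o(s^2).
\]
So $t,\Lambda=o(s^2)$, and (\ref{tlow}) gives the rest of Claim \ref{small}.

\medskip
By Claim \ref{small}, the vertices of degree at most $s/2$ have total degree $o(s)$, and $\delta$ has sum $o(s)$ over all other vertices. So each $v\in X$ with $d(v)>s/2$ has $a_v+c_v=s-o(s)$. Let $k$ be the number of these vertices with $a_v\ge s/4$. By (\ref{tlow}), $k=O(1)$. By Claim \ref{small}, these $k$ vertices satisfy $a_v,c_v=s/2+o(s)$, while the values $a_v$ of all other vertices of $X$ have sum $o(s)$.

Add each $v\in X$ with $d(v)>s/2$ and $a_v<s/4$ to whichever of $A,B$ contains $a_v$ of its neighbours. For the enlarged sets we have $\delta(A\cup B)=o(s)$. Moreover, all but $o(s)$ edges of $G$ join $A$ to $B$ or join $A\cup B$ to one of the $k$ special vertices.

The number of edges between $A$ and $B$ is therefore $s|A|-ks/2+o(s)$, and it is also $s|B|-ks/2+o(s)$. Hence $|A|=|B|$. This number is at most $|A|^2$, and $|A|=s+o(s)$, so $|A|\ge s-k/2$. Consequently
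\[
\mu=s\big(|A|+k/2-s\big)+o(s)\ge-o(s),\qquad \sum_{v\in X}a_v=ks/2+o(s).
\]
By (\ref{beta}), both of these quantities are at least $\beta-o(s)$. By (\ref{dia}), their sum is at most $2\beta+o(s)$. So both equal $\beta+o(s)$, which forces $|A|=s$. As $\beta\le s/2$, we also have $k\le1$. Thus $H$ is $o(1)$-close to $H_1$ if $k=0$, and to $H_2$ if $k=1$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

The value in the theorem is the largest of $e(H_1)$, $e(H_2)$ and, for even $s$, $e(H_3)$. So it is a lower bound for $f(n,s)$.

For the upper bound, fix $\varepsilon$ as in Lemmas \ref{close1} and \ref{close2}, let $s$ be sufficiently large, and let $n\ge3s+10$. If $\gamma(z)>M$ for some vertex $z$, then Lemma \ref{close3} gives the bound. Otherwise one of Lemmas \ref{close1}, \ref{close2} and \ref{nonclose} applies, and $e(H)\le\max\{e(H_1),e(H_2)\}$. \qed

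\end{document}
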